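\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\vd}{\bar\partial}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{No-go theorems for a conserved Einstein tensor in Finsler gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their reply to Vacaru, Li and Chang required the Einstein tensor of a Finslerian theory of gravity to be covariantly conserved. Such tensors are known on special classes of Finsler spaces. We prove that none exists in general. In dimension $n\ge4$ and any signature, no local tensor that reduces to Einstein's on Riemannian metrics has identically vanishing horizontal divergence, whatever its differential order and whichever connection is used. For the Chern and Cartan connections, a conserved natural tensor that vanishes on a flat space has no weak-field linear term there. We also prove a Finslerian Lovelock theorem. For $n\ge3$ and each of the four classical connections, the only conserved symmetric natural tensors of second order in position and finite order in direction are $ag_{ij}+bl_il_j$, with $a$ and $b$ constant.
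\end{abstract}

\maketitle

In 2010, Li and Chang \cite{Reply} answered the criticism of Vacaru \cite{Vacaru} with two arguments. The Ricci tensor of Akbar-Zadeh \cite{Akbar} is preferable because it does not depend on a connection, and Vacaru's Einstein tensor is unacceptable because it is not conserved. This leaves open whether any Finslerian Einstein tensor is conserved.

Positive answers are known under restrictions on the metric. Early results are due to Rund \cite{Rund} and Shimada \cite{Shimada}. Li and Chang treated Berwald spaces \cite{LC07}, where they posed the general case as open, and later a Schwarzschild-like family \cite{LC14}. Minguzzi treated Landsberg spaces \cite{Minguzzi}. For general metrics, other kinds of law have been found. Hohmann, Pfeifer and Voicu obtained one that is averaged over directions \cite{HPV}. Garc\'{\i}a-Parrado and Minguzzi obtained an identity for a three-form that also has vertical components \cite{GM}. The meaning of the pointwise law is discussed in \cite{JSV}.

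We show that the pointwise problem has no solution for general metrics. We know of no earlier impossibility proof or classification. The proofs of Theorems 1 and 2 test consistency at second order around flat space, an idea familiar from the theory of fields of spin two and higher \cite{AD,Wald}. The proof of Theorem 3 uses an index symmetry found by Lovelock \cite{Lovelock}. The results are arranged as replies to five questions.\\

Question 1: {\it Is the Einstein tensor built from the Ricci tensor of Akbar-Zadeh conserved?}\\

Reply: It is not. We first fix notation. Let $n\ge3$ and $L=F^2$, and write $\partial_i=\partial/\partial x^i$, $\vd_i=\partial/\partial y^i$. We work locally, on a cone of directions where $L>0$ and $g_{ij}=\frac12\vd_i\vd_jL$ is nondegenerate. Indices are moved with $g$, a central dot denotes contraction, and $l^i=y^i/F$. The word Riemannian means that $L$ is quadratic in $y$, in any signature. As usual \cite{BCS},
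\begin{align}
N^m_i&=\tfrac14\vd_i\big[g^{ml}(y^k\partial_k\vd_lL-\partial_lL)\big],\label{N}\\
\delta_i&=\partial_i-N^m_i\vd_m,\nonumber\\
\Gamma^k_{ij}&=\tfrac12g^{kl}(\delta_ig_{lj}+\delta_jg_{li}-\delta_lg_{ij}).\nonumber
\end{align}
The Landsberg tensor $P^k_{ij}=\vd_jN^k_i-\Gamma^k_{ij}$ is totally symmetric when its index is lowered. With $H=\Gamma+\kappa P$, put
\begin{equation}
(\dv_\kappa E)_j=\delta_iE^i{}_j+H^i_{ik}E^k{}_j-H^k_{ij}E^i{}_k ,
\end{equation}
and similarly for other tensor types. The value $\kappa=0$ gives the horizontal divergence of the Chern and Cartan connections. The value $\kappa=1$ gives that of the Berwald and Hashiguchi connections.

Consider ${\cal G}_{ij}=Ric_{ij}-\frac12g_{ij}g^{ab}Ric_{ab}$, where $Ric_{ij}=\frac12\vd_i\vd_j(F^2Ric)$. Take the Randers metric $F=\alpha+t\beta$, with $\alpha^2=\eta_{ij}y^iy^j$ constant and diagonal, $\beta=b_i(x)y^i$ and $\partial^ib_i=0$. Write $D=y\cdot\partial$, $\Box=\partial\cdot\partial$ and $\Delta=\vd\cdot\vd$. The first variation of $L$ is $h=2\alpha\beta$, and that of $F^2Ric$ is
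\begin{align*}
\rho&=\tfrac12(D\,\partial\cdot\vd h-\Box h)-\tfrac14D^2\Delta h\\
&=-\alpha\Box\beta-\tfrac12(n-1)\alpha^{-1}D^2\beta .
\end{align*}
Differentiation gives
\begin{align*}
\partial\cdot\vd\rho&=-n\alpha^{-1}D\Box\beta+\tfrac12(n-1)\alpha^{-3}D^3\beta,\\
\Delta\rho&=-2n\alpha^{-1}\Box\beta+\tfrac12(n-1)(n+3)\alpha^{-3}D^2\beta .
\end{align*}
The first variation of $y^j(\dv_\kappa{\cal G})_j$ is $\frac12\partial\cdot\vd\rho-\frac14D\Delta\rho$. Hence
\begin{equation}
y^j(\dv_\kappa{\cal G})_j=-t\,\frac{n^2-1}{8}\,\frac{D^3\beta}{\alpha^3}+O(t^2).
\end{equation}
This is nonzero, for example, when the only component of $b$ is $b_2=(x^1)^3$.\\

Question 2: {\it Can conservation be restored by adding terms, or by choosing another connection?}\\

Reply: Not if $n\ge4$. A {\it local expression} is a smooth function of $y$ and of finitely many partial derivatives of $L$ at $(x,y)$, that is, of a finite jet of $L$. It is assumed homogeneous in $y$, with no explicit dependence on $x$. A {\it natural tensor} is a local expression of degree zero that transforms as a tensor under changes of coordinates.

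Let ${\cal A}$ be any linear differential operator in $x$ and $y$ whose coefficients are local expressions vanishing on Riemannian metrics. We consider the weakened conservation law
\begin{equation}
\dv_0E={\cal A}E .\label{weak}
\end{equation}
Suppose that the nonlinear and horizontal coefficients of a connection are local expressions that reduce to those of Levi-Civita on Riemannian metrics. Conservation with respect to that connection is then of the form (\ref{weak}), whatever its torsion and nonmetricity.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n\ge4$, let $L_0=\eta_{ij}y^iy^j$ be a constant metric, and let $L_0(y_0)>0$. Let $E^i{}_j$ be a local expression, defined near the jet of $L_0$ at $y_0$, that equals the Einstein tensor $G^i{}_j$ on Riemannian metrics. Then (\ref{weak}) is not an identity, for any ${\cal A}$. It fails arbitrarily close to that jet for metrics
\begin{equation}
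L=\alpha^2+t\,\alpha^{2-m}\beta^m,\label{ab}
\end{equation}
where $\alpha^2$ is Riemannian, $\beta$ is a one-form and $m$ is a positive integer. The same holds for a current $E^i$ that equals $G^i{}_jy^j$ on Riemannian metrics.}
\medskip

No symmetry of $E$, bound on its order, or action principle is assumed. The last sentence excludes even an energy current for each observer.

We shall use {\it vertical operators}, meaning linear differential operators in $y$ that act on homogeneous functions. On a hypersurface transverse to the rays they are ordinary differential operators in $n-1$ variables, and their order is understood in this sense. If $A$ has order at most $r$, its symbol $\sigma_r(A)$ is a polynomial of degree $r$ in a covector $\zeta$ with $\zeta\cdot y=0$. It is obtained by replacing $\vd_m$ with $\zeta_m$ in the terms of order $r$. Symbols multiply under composition, and $\sigma_r(A)=0$ means that the order is at most $r-1$. The letter $\zeta$ always denotes a covector annihilating $y$.

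\medskip\noindent
{\it Proof.} Write
\[
\Phi=\dv_0E-{\cal A}E=\partial_iE^i+{\cal C}E,
\]
suppressing the index $j$. Both $E$ and the coefficients of the operator ${\cal C}$ vanish at $L_0$. Denote variations with respect to $L$ at $L_0$ by primes. Then
\begin{align}
\Phi'(h)={}&\partial_iE'^i(h),\label{first}\\
\Phi''(h_1,h_2)={}&\partial_iE''^i(h_1,h_2)+{\cal C}'(h_1)E'(h_2)\nonumber\\
&+{\cal C}'(h_2)E'(h_1).\label{second}
\end{align}
These variations are linear or bilinear differential operators with coefficients independent of $x$. We extend them to complex arguments.

Suppose that $\Phi$ vanishes on the metrics (\ref{ab}) near the given jet. Then $\Phi'$ annihilates every $\alpha_0^{2-m}\beta^m$, where $\alpha_0^2=L_0$. By polarization in $\beta$, it annihilates $\alpha_0^2$ times any polynomial in $y/\alpha_0$ with coefficients depending on $x$. These functions realize all jets of functions of degree two, so $\Phi'=0$. Next put $\alpha^2=L_0+s\gamma$ in (\ref{ab}), with $\gamma$ quadratic in $y$, and take the mixed derivative in $s$ and $t$. Since $\Phi'=0$, the same spanning argument gives $\Phi''(\gamma,h)=0$ for every $h$.

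As $n\ge4$, there are independent complex covectors $p$ and $e$ with
\[
p\cdot p=p\cdot e=e\cdot e=0 .
\]
In a complex orthonormal basis one may take $p=(1,i,0,0,\dots)$ and $e=(0,0,1,i,\dots)$. Restrict $y$ to an open cone near $y_0$ on which $p\cdot y\ne0$, and choose
\[
\gamma=(e\cdot y)^2\exp(p\cdot x),\qquad h=k(y)\exp(-p\cdot x).
\]
Here $k$ is an arbitrary function of degree two. Write $E'(h)=\exp(-p\cdot x)\hat E$. The map $k\mapsto\hat E$ is a vertical operator. For $k=k_{ab}y^ay^b$ it gives the linearized Einstein tensor,
\begin{align}
2\hat E_{ij}={}&p_ip^ak_{aj}+p_jp^ak_{ai}\nonumber\\
&-p_ip_jk^a{}_a-\eta_{ij}p^ap^bk_{ab}.\label{lin}
\end{align}
This formula is even in $p$ and vanishes for $k_{ab}=e_ae_b$. Thus $E'(\gamma)=0$.

The exponentials cancel in $E''(\gamma,h)$, so its $x$-derivatives vanish. Also ${\cal A}'(\gamma)=0$, because $\gamma$ is quadratic. Only the variation of the Levi-Civita connection remains in (\ref{second}). With $X^m{}_k=e^mp_k-p^me_k$, it is
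\[
\Gamma'^m_{ik}(\gamma)=\tfrac12\big(p_ie_ke^m+e_iX^m{}_k\big)\exp(p\cdot x).
\]
Its trace vanishes, and $N'^m_i=\Gamma'^m_{ik}y^k$. By (\ref{first}), $p_i\hat E^i{}_j=0$. In terms of $w_j=e_i\hat E^i{}_j$, the equation $\Phi''(\gamma,h)=0$ therefore becomes
\begin{equation}
X^m{}_ky^k\,\vd_mw_j+X^k{}_jw_k=0 .\label{key}
\end{equation}

The vector $Xy=(p\cdot y)e-(e\cdot y)p$ is nonzero and orthogonal to the non-null vector $y$. It is thus not parallel to $y$, and $\zeta\cdot Xy$ is a nonzero polynomial in $\zeta$. Suppose that the operator $k\mapsto w_j$ is nonzero for some $j$, and let $r$ be the largest order that occurs. At some point, the left side of (\ref{key}) then has the nonzero symbol $(\zeta\cdot Xy)\sigma_r(w_j)$ of order $r+1$. This is impossible, since (\ref{key}) holds for all $k$. Hence $w_j=0$ for all $k$.

Now choose a quadratic $k$ with $k_{ab}p^ap^b=0$ and $k_{ab}p^ae^b=1$. Equation (\ref{lin}) gives $w_j=\frac12p_j\ne0$, a contradiction.

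For a current, put $w=e_i\hat E^i$. Equation (\ref{key}) holds without its last term and again forces $w=0$. The same quadratic $k$ gives $w=\frac12p\cdot y\ne0$. \hfill$\blacksquare$
\medskip

A cosmological term does not help, because $\delta^i_j$ is conserved for every connection and can be subtracted. The obstruction is also unrelated to singularities on the light cone. One may cut off the last term of (\ref{ab}) outside a small cone around $y_0$. For small $t$ the result is a smooth metric with the same light cone as $\alpha$.\\

Question 3: {\it Does it help to give up the Einstein limit?}\\

Reply: For the Chern and Cartan connections, the two at issue in \cite{Reply,Vacaru}, a conserved tensor cannot give any linear weak-field equation around a flat vacuum.

\medskip\noindent
{\bf Theorem 2.} {\it Let $L_0(y)$ be any Minkowski metric, not necessarily quadratic. Let $E^i$ be a natural tensor of any finite order, possibly with further indices. Suppose that $E$ vanishes for $L_0$ on an open cone, and that $\dv_0E=0$ for all nearby metrics. Then the linearization of $E$ at $L_0$ is zero on that cone.}
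\medskip

In particular, for these connections there is no conserved Einstein tensor in dimension three either. We need three facts, valid at an arbitrary metric $L$. From now on $p$ is real.

(a) If $p\cdot y\ne0$, then $p$ and the covectors $\zeta$ span the cotangent space.

(b) Where $p\cdot y\ne0$, a vertical operator of order at most one vanishes if it annihilates $(p\cdot y)\xi^k\vd_kL$ for all constant $\xi$. Indeed, the gradient $2g_{kl}\xi^k$ of $\xi^k\vd_kL$ is arbitrary, and it determines the value by Euler's relation. These products therefore realize all vertical one-jets of functions of degree two.

(c) The variation of (\ref{N}) is
\begin{equation}
N'^m_i(h)=\tfrac14\vd_i\big[g^{ml}(y^k\delta_k\vd_lh-\partial_lh)\big].\label{Nvar}
\end{equation}
Commutation with $\delta_i$ takes a vertical operator to a vertical operator and does not raise its order. Consequently $N'$, $\Gamma'$ and $P'$ all have the form $A^b\delta_b+A$, with $A^b$ and $A$ vertical. The orders are at most two for $N'$ and $\Gamma'$, and at most three for $P'$. For $N'^m_i$ we have $\sigma_2(A^b)=\frac14y^b\zeta^m\zeta_i$. For $P'^k_{ij}$ we have $\sigma_3(A^b)=\frac14y^b\zeta^k\zeta_i\zeta_j$.

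\medskip\noindent
{\it Proof of Theorem 2.} Equations (\ref{first}) and (\ref{second}) apply with ${\cal A}=0$, and their left sides vanish. Work where $p\cdot y\ne0$, and take
\[
h_1=k_1(y)\exp(p\cdot x),\qquad h_2=k_2(y)\exp(-p\cdot x).
\]
Again $\partial_iE''^i(h_1,h_2)=0$. Write $E'^i(h_2)=\exp(-p\cdot x){\cal D}^ik_2$, and suppose that ${\cal D}$ has order at most $r$, where $r\ge2$.

At a chosen $y$, let the Taylor series of $k_1$ begin with the square of a linear form $\zeta_1$. Let that of $k_2$ begin with the $(r+1)$th power of $\zeta_2$. Then ${\cal D}k_2$ vanishes at $y$, and by (c) so do the coefficients of ${\cal C}'(h_2)$. The only surviving term of (\ref{second}) is $-N'^m_i(h_1)\vd_mE'^i(h_2)$. It gives
\[
(p\cdot y)(\zeta_1\cdot\zeta_2)\,\zeta_{1i}\,\sigma_r({\cal D}^i)(\zeta_2)=0 .
\]
The polynomial $\zeta_1\cdot\zeta_2$ is nonzero because $y$ is not null, so it can be cancelled. Equation (\ref{first}) gives $p_i{\cal D}^i=0$. By (a), $\sigma_r({\cal D})=0$. Descending in $r$, we find that ${\cal D}$ has order at most one.

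The vector field $\xi^k\exp(-p\cdot x)$ induces the variation $h_2$ with $k_2=-(p\cdot y)\xi^k\vd_kL_0$. Since $E$ is natural and vanishes at $L_0$, we have ${\cal D}k_2=0$ for these $k_2$. By (b), ${\cal D}=0$. As ${\cal D}$ is polynomial in $p$, this holds for all $p$, and so $E'=0$. \hfill$\blacksquare$\\

Question 4: {\it Which symmetric tensors of second order are conserved?}\\

Reply: In Riemannian geometry they are the combinations of the Lovelock tensors \cite{Lovelock}. In Finsler geometry none of the curvature terms survives.

\medskip\noindent
{\bf Theorem 3.} {\it Let $n\ge3$ and $\kappa\in\{0,1\}$. Let $E_{ij}$ be a symmetric natural tensor, defined on a connected open set of jets. Suppose that each derivative of $L$ on which it depends contains at most two differentiations in $x$. Then $\dv_\kappa E=0$ for all metrics in this domain if and only if
\begin{equation}
E_{ij}=a\,g_{ij}+b\,l_il_j\label{class}
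\end{equation}
with constants $a$ and $b$.}
\medskip

The number of differentiations in $y$ is arbitrary, and the dependence on all derivatives may be nonlinear.

\medskip\noindent
{\it Proof.} The tensors $\delta^i_j$, $l^i$ and $l_j$ are horizontally parallel for both values of $\kappa$, so (\ref{class}) is conserved. We prove the converse in four steps.

{\it Step 1: linearization at an arbitrary metric.} With both indices raised, conservation reads $\delta_iE^{ij}+M^j{}_{ik}E^{ik}=0$, where
\[
M^j{}_{ik}E^{ik}=H^l_{lk}E^{kj}+(\Gamma^j_{ik}-\kappa P^j_{ik})E^{ik}.
\]
Every differential operator has a unique expansion in symmetrized products of the $\delta_a$, with vertical operators as coefficients on the left. In particular,
\[
E'^{ij}=S^{ijab}\delta_a\delta_b+V^{ija}\delta_a+T^{ij}.
\]
All three coefficients are symmetric in $ij$, and $S$ is also symmetric in $ab$. Varying the conservation law gives the operator identity
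\begin{equation}
\delta_iE'^{ij}+M^j{}_{ik}E'^{ik}=B^{jb}\delta_b+B^j ,\label{op}
\end{equation}
whose right side is the map
\[
h\mapsto N'^m_i(h)\vd_mE^{ij}-M'^j{}_{ik}(h)E^{ik}.
\]
By (c), $B^{jb}$ has order at most three, and
\begin{align}
\sigma_3(B^{jb})&=\tfrac{\kappa}{4}\,y^bZ^j(E),\label{B}\\
Z^j(E)&=\zeta^jE^{ik}\zeta_i\zeta_k-(\zeta\cdot\zeta)\,\zeta_kE^{kj}.\nonumber
\end{align}

The part of (\ref{op}) of third order in $\delta$ gives
\begin{equation}
S^{ijab}p_ip_ap_b=0\quad\mbox{for all }p.\label{cyc}
\end{equation}
Polarization yields $S(q,q,p,p)=-2S(p,q,p,q)$. The right side is symmetric in $p$ and $q$, so we obtain Lovelock's symmetry
\begin{equation}
S^{ijab}=S^{abij}.\label{pair}
\end{equation}
Let ${\cal R}_{ia}=[\delta_i,\delta_a]$, a vertical vector field. By (\ref{cyc}),
\[
S^{ijab}(\delta_i\delta_a\delta_b+\delta_a\delta_i\delta_b+\delta_a\delta_b\delta_i)=0 .
\]
Moving $\delta_i$ to the left in each term gives
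\[
S^{ijab}\delta_i\delta_a\delta_b=S^{ijab}\big({\cal R}_{ia}\delta_b+\tfrac13[\delta_b,{\cal R}_{ia}]\big).
\]
The parts of (\ref{op}) of second and first order are therefore
\begin{align}
\tfrac12(V^{ajb}+V^{bja})&=-[\delta_i,S^{ijab}]-M^j{}_{ik}S^{ikab},\label{o2}\\
S^{ijab}{\cal R}_{ia}+T^{bj}&=B^{jb}-[\delta_i,V^{ijb}]\nonumber\\
&\quad-M^j{}_{ik}V^{ikb}.\label{o1}
\end{align}
Put $Y^{j,ab}=V^{ajb}+V^{bja}$. Symmetry in $ij$ gives
\[
2V^{ija}=Y^{j,ia}+Y^{i,ja}-Y^{a,ij},
\]
so (\ref{o2}) determines $V$. Suppose that $S$ has order at most $r$ for all metrics, where $r\ge2$. Then the same is true of $V$, and (\ref{o1}) implies
\begin{equation}
\sigma_{r+1}\big(S^{ijab}{\cal R}_{ia}+T^{bj}-B^{jb}\big)=0.\label{top}
\end{equation}

{\it Step 2: variation of the curvature.} Place the point under study at $x=0$, and deform the metric to
\[
L+\tfrac12\epsilon\,(p\cdot x)^2\gamma,\qquad\gamma=\gamma_{ab}y^ay^b,
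\]
with $\gamma_{ab}$ constant. An overdot denotes $d/d\epsilon$ at $\epsilon=0$, evaluated on the fibre $x=0$. On this fibre $g$, $N$ and $M$ do not change. By (\ref{Nvar}), the variation of $\partial_aN^m_b$ is $p_aW^m_b$, where
\[
W^m_b=\tfrac14\vd_b\big[g^{ml}\big((p\cdot y)\vd_l\gamma-p_l\gamma\big)\big].
\]
Put $W_b=W^m_b\vd_m$. The variation of $\delta_a\delta_b$ is $-p_aW_b$, and
\[
\dot{\cal R}_{ia}=p_aW_i-p_iW_a .
\]

We have $\dot E^{ij}=S^{ijab}p_ap_b\gamma$. By (\ref{cyc}), $p_i\dot E^{ij}=0$ for every metric $L$. Varying $L$ in this identity shows that the operator $p_iE'^{ij}$ also has zero $\epsilon$-derivative on the fibre. Comparing its coefficients, we get
\begin{equation}
p_i\dot S^{ijab}=0,\qquad p_i\dot T^{ij}=p_ip_aS^{ijab}W_b.\label{dots}
\end{equation}
By (\ref{pair}), also $p_b\dot S^{ijab}=0$.

Now differentiate (\ref{top}) in $\epsilon$ and contract with $p_b$. The term with $\dot S$ vanishes. By (\ref{dots}), the term with $\dot T$ cancels the contribution of $-p_iW_a$. What remains is
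\begin{equation}
s^{ij}v_i=\sigma_{r+1}(p_b\dot B^{jb}),\label{main}
\end{equation}
where $s^{ij}=\sigma_r(S^{ijab})p_ap_b$ and $v_i=W^m_i\zeta_m$. The tensor $s^{ij}$ is symmetric and annihilates $p$.

{\it Step 3: $S$ and $V$ vanish.} The right side of (\ref{main}) is zero if $r\ge3$ or $\kappa=0$. If $r=2$ and $\kappa=1$, it equals $\frac14(p\cdot y)Z^j(\dot E)$ by (\ref{B}). Contracting (\ref{main}) with $p_j$ then gives
\[
(p\cdot y)(p\cdot\zeta)\,\dot E^{ik}\zeta_i\zeta_k=0 .
\]
This is a polynomial identity in $p$ and $\zeta$, so $\dot E^{ik}\zeta_i\zeta_k=0$. The symmetric tensor $\dot E$ also annihilates $p$, and by (a) it vanishes when $p\cdot y\ne0$. Thus $s^{ij}v_i=0$ in every case.

Fix $y$, $\zeta\ne0$ and $p$ with $p\cdot y\ne0$. Choose $\gamma_{ab}$ with $\gamma_{ab}y^b=0$ at this $y$. Then
\[
v_i=\tfrac12(p\cdot y)\gamma_{im}\zeta^m .
\]
Since $\zeta^m$ is not parallel to $y^m$, the covector $v$ can be any covector annihilating $y$. By (a), $s^{ij}=0$. Hence $\sigma_r(S)=0$ for all metrics. Descending in $r$, we find that $S$ has order at most one.

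The vector field $\frac16(p\cdot x)^3\xi^k$ induces the variation
\[
h=\tfrac12(p\cdot x)^2(p\cdot y)\,\xi^k\vd_kL+O(|x|^3).
\]
Its flow fixes $x=0$ and has identity differential there. Naturality therefore gives $E'(h)=0$ on the fibre. So $S^{ijab}p_ap_b$ annihilates the functions in (b), and $S=0$. Equation (\ref{o2}) now gives $V=0$, and (\ref{o1}) gives $T^{bj}=B^{jb}$.

{\it Step 4: the remaining dependence.} We claim that $T$ has order at most two. For $\kappa=0$ this follows from (\ref{B}). For $\kappa=1$, the symmetry of $T^{bj}$ forces $Z^j(E)=\lambda y^j$. Contraction with $y_j$ gives
\begin{equation}
\lambda L=-(\zeta\cdot\zeta)\,\zeta_kE^{kj}y_j .\label{lambda}
\end{equation}
Consider the natural vector $u^k=(\delta^k_i-l^kl_i)E^{ij}l_j$. Since $\sigma_3(T^{ij})$ is proportional to $y^iy^j$, the variation of $u$ is a vertical operator of order at most two. Thus $u$ is locally a function of $y$ and $g_{ij}$ alone. It is then invariant under the infinitesimal isometries of $g$ that fix $y$. It is also orthogonal to $y$, and so it vanishes because $n\ge3$. By (\ref{lambda}), $\lambda=0$, which proves the claim.

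It follows that $E$ itself is locally a function of $y$ and $g_{ij}$. Invariance under the same isometries gives the form (\ref{class}). Covariance under linear changes of coordinates makes $a$ and $b$ locally functions of $g_{ij}y^iy^j$. Homogeneity of degree zero and connectedness make them constant. \hfill$\blacksquare$\\

Question 5: {\it Are the hypotheses needed, and what remains possible for Finsler gravity?}\\

Reply: The bound $n\ge4$ in Theorem 1 is sharp. Let $R^{cd}{}_{ab}$ be the horizontal curvature of the Cartan connection. Using the generalized Kronecker delta, put
\[
\tilde G^i{}_j=-\tfrac14\delta^{iab}_{jcd}R^{cd}{}_{ab}.
\]
This tensor reduces to Einstein's on Riemannian metrics. The Bianchi identity \cite{Matsumoto,Minguzzi} expresses $\dv_0\tilde G$ as a contraction of $R^m{}_{dab}y^d$ with the mixed curvature, which vanishes on Riemannian metrics. For $n=3$, $R^{cd}{}_{ab}$ is a linear function of $\tilde G$. So in that dimension $\tilde G$ does satisfy a law of the form (\ref{weak}).

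For $\kappa=1$, Theorem 2 is false, and symmetry cannot be dropped from Theorem 3. Write ${\cal R}_{ab}=-R^c_{ab}\vd_c$. The Jacobi identity for the $\delta_a$ is the classical statement that the cyclic sum of the Berwald derivatives of $R^c_{ab}$ vanishes. Hence
\[
K^i{}_j=L^{-1}\delta^{iab}_{jcd}R^c_{ab}\,y^d
\]
satisfies $\dv_1K=0$. Its trace is a nonzero multiple of $Ric$. It is not an extension of the Einstein tensor, since $K^i{}_jy^j=0$.

Our theorems concern pointwise identities for the horizontal divergence. They do not exclude conservation on special classes of metrics \cite{Rund,Shimada,LC07,LC14,Minguzzi}, on solutions of further equations, or in the senses of \cite{HPV,GM}. They show that the criterion of \cite{Reply}, read as a contracted Bianchi identity, cannot decide between the theories under dispute. In four or more dimensions, no local field equation for general Finsler metrics with the Einstein limit satisfies it.

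\end{document}
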